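\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{anyprop}{Anyprop}[section]
\newtheorem{theorem}[anyprop]{Theorem}
\newtheorem{lemma}[anyprop]{Lemma}
\newtheorem{proposition}[anyprop]{Proposition}
\newtheorem{corollary}[anyprop]{Corollary}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[anyprop]{Definition}
\newtheorem{remark}[anyprop]{Remark}
\newtheorem{definitionintro}{Definition}

\renewcommand{\labelenumi}{(\roman{enumi})}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\fom}{\mathfrak{m}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\sol}{\mathrm{sol}}
\newcommand{\length}{\lambda}

\begin{document}

\title[Hilbert-Kunz criterion]{A Hilbert-Kunz criterion in arbitrary dimension (characteristic zero)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an ideal, primary to a maximal ideal, in an affine domain of any dimension over an algebraically closed field of characteristic zero. We determine the elements $f$ for which the Hilbert-Kunz multiplicities of the reductions of $I$ and $(I,f)$ become equal in the limit of large characteristic. They form the almost tight closure of $I$, which is the contraction of $I$ from a single big Cohen-Macaulay algebra. On homogeneous elements of a normal standard-graded domain of dimension two it agrees with solid closure, and for parameter ideals it is computed by a resolution of singularities.
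\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be an affine domain of dimension $d$ over an algebraically closed field of characteristic $p$, and let $I$ be primary to a maximal ideal $\fom$. Write $q$ for the powers of $p$ and $\length$ for length. The Hilbert-Kunz multiplicity
$$ e_{HK}(I)=\lim_{q\to\infty}\length(R/I^{[q]})/q^d $$
exists by \cite{monsky}. An element $f$ lies in the tight closure $I^*$ if $uf^q\in I^{[q]}$ for some $u\neq0$ and all large $q$. By \cite[Theorem 8.17]{hh90} this happens exactly when $e_{HK}(I)=e_{HK}((I,f))$.

Brenner \cite{brenner} found a counterpart in characteristic zero for homogeneous ideals in normal standard-graded domains of dimension two. His multiplicity is read off from the Harder-Narasimhan filtration of the syzygy bundle, and it detects Hochster's solid closure $I^\sol$. Trivedi \cite{trivedi} then showed that it is the limit of the Hilbert-Kunz multiplicities of the reductions modulo $p$.

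In higher dimension it is not clear in advance which closure such a limit should detect. Solid closure is too large, since by Roberts \cite{roberts} it is non-trivial on a polynomial ring in three variables. Tight closure in characteristic zero \cite{hhzero}, that is, membership in the tight closure of almost all reductions, is too small already in dimension two, by the example of Brenner and Katzman \cite{bk}. The aim of this paper is to identify the right closure in every dimension, without a grading or a normality assumption.

From now on $R$ is an affine domain over an algebraically closed field $K$ of characteristic zero. A subscript $V$ denotes a reduction to positive characteristic. Limits over $V$ are taken towards the generic point of a model; see Section \ref{seccriterion}.

\begin{definitionintro}\label{defalmost}
An element $f$ belongs to the \emph{almost tight closure} $I^\diamond$ if there is $0\ne b\in R$ such that
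$$ b^{1/n}f\in (I R[b^{1/n}])^* \quad\text{for all } n\geq 1 .$$
Here $R[b^{1/n}]$ is formed inside an algebraic closure of the quotient field of $R$.
\end{definitionintro}

Our main result is the following (Theorems \ref{criterion} and \ref{bigcm}).

\begin{theoremintro}\label{intromain}
Let $\fom$ be a maximal ideal of $R$. There is a balanced big Cohen-Macaulay $R_\fom$-algebra $B$ such that, for every $\fom$-primary ideal $I$ and every $f\in R$, the following are equivalent.
\begin{enumerate}
\item $\lim_V\big(e_{HK}(I_V)-e_{HK}((I,f)_V)\big)=0$.
\item $f\in I^\diamond$.
\item $f\in IB$.
\end{enumerate}
\end{theoremintro}

In Section \ref{seccompare} we show that this contains Brenner's criterion, in the limit form given by Trivedi's theorem. We also show that for parameter ideals (i) is equivalent to a condition on a resolution of singularities.

To prove Theorem \ref{intromain} we need a form of the criterion in characteristic $p$ whose constants do not depend on $p$. A Noether normalization provides an element $c\neq0$. We attach to $f$ and $I$ the number
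$$ \theta(f,I)=\lim_{q\to\infty}\frac1q\min\{n: c^nf^q\in I^{[q]}\}, $$
which we call the tight gap, and prove the following (Theorem \ref{estimate}).

\begin{theoremintro}\label{introestimate}
For an $\fom$-primary ideal $I$ in positive characteristic,
$$ \frac{\min\{\theta(f,I),1\}^d}{d!}\ \le\ e_{HK}(I)-e_{HK}((I,f))\ \le\ C\,\theta(f,I), $$
where $C$ is an explicit constant that is the same for almost all reductions of an ideal in characteristic zero.
\end{theoremintro}

The methods have close antecedents. The lower bound rests on differentiating inside Frobenius colon ideals. Ajit and Apsley \cite{ajit} use Hasse-Schmidt derivatives in this way to bound the $F$-signatures of the reductions of a klt singularity away from zero. That bound was also obtained by Luo and Polstra \cite{luo}, and formal changes of coordinates play a similar role in \cite{trung}. We apply the idea to arbitrary ideals in arbitrary domains. Definition \ref{defalmost} is modelled on the description of tight closure by multipliers of small order in \cite{hh91}. The algebra $B$ combines Schoutens' construction \cite{schoutens} with Gabber's device for turning almost Cohen-Macaulay algebras into Cohen-Macaulay algebras.

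We fall short of the central problem of the subject: we do not prove that $\lim_V e_{HK}(I_V)$ exists. Condition (i) concerns a difference and does not require this. Nor do we prove in general that the vanishing in (i) along one infinite set of primes implies it along all primes. That implication does hold in the two cases treated in Section \ref{seccompare}.

\section{The tight gap of an element}

Let $k$ be an algebraically closed field and let $R$ be an affine $k$-domain of dimension $d\geq1$. We write $Q(R)$ for its quotient field.

\begin{definition}
A \emph{chart} of $R$ consists of the following data:
\begin{enumerate}
\item a polynomial subring $S=k[x_1,\ldots,x_d]$ over which $R$ is finite;
\item an element $w\in R$, with minimal polynomial $P\in S[T]$ over $Q(S)$;
\item an element $0\neq\delta\in S$ with $\delta\in P'(w)S[w]$ and $\delta R\subseteq S[w]$.
\end{enumerate}
We put $c=\delta^3$.
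\end{definition}

These conditions imply that $Q(R)=Q(S)(w)$ is separable over $Q(S)$. In characteristic zero a chart always exists. Take a Noether normalization and a primitive element $w\in R$, and let $\delta$ be the discriminant of $P$ times a common denominator for generators of the $S$-module $R$.

We will use repeatedly that a non-zero element of a finite extension domain of $S$ has a non-zero multiple in $S$.

For the rest of this section and in the next one, $k$ has characteristic $p>0$ and a chart is fixed. The following is a standard fact on test elements \cite[Section 6]{hh90}. We include the short proof.

\begin{lemma}\label{test}
For every ideal $J$ we have $\delta J^*\subseteq J$.
\end{lemma}
\proof
Let $g\in J^*$. Choose $0\ne u\in S$ and $q>\deg u$ with $ug^q\in J^{[q]}$. The $S$-module $S^{1/q}$ has the basis $x^{\alpha/q}$, $0\le\alpha_i<q$, and $u^{1/q}$ is a non-zero $k$-linear combination of basis elements. Hence there is an $S$-linear map $\varphi:S^{1/q}\to S$ with $\varphi(u^{1/q})=1$.

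By separability, $Q(R)$ and $Q(S)^{1/q}$ are linearly disjoint over $Q(S)$, and their compositum is $Q(R)^{1/q}$. Therefore $S^{1/q}\otimes_SR$ is a subring of $R^{1/q}$, and $P$ is also the minimal polynomial of $w$ over $Q(S)^{1/q}$. Since $S^{1/q}$ is normal, Euler's formula for the different gives $P'(w)R^{1/q}\subseteq S^{1/q}[w]$.

From $u^{1/q}g\in JR^{1/q}$ we now get $\delta u^{1/q}g\in J(S^{1/q}\otimes_SR)$. Applying $\varphi\otimes1$ yields $\delta g\in J$.
\qed

\begin{definition}
For an ideal $I$ and $f\in R$ put
$$ n_q(f,I)=\min\{n\geq0: c^nf^q\in I^{[q]}\}, $$
with the value $\infty$ if there is no such $n$. The \emph{tight gap} is $\theta(f,I)=\inf_q n_q(f,I)/q$.
\end{definition}

\begin{proposition}\label{gapproperties}
The tight gap has the following properties.
\begin{enumerate}
\item For all $q$ we have $\theta(f,I)\le n_q(f,I)/q\le\theta(f,I)+2/q$. In particular the infimum is a limit.
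\item $\theta(f,I)=0$ if and only if $f\in I^*$.
\item $\theta(rf+g,I)\le\max\{\theta(f,I),\theta(g,I)\}$ for $r,f,g\in R$.
\item If $J=(g_1,\ldots,g_m)$, then $\theta(f,I)\le\theta(f,J)+\max_i\theta(g_i,I)$.
\end{enumerate}
\end{proposition}
\proof
(i). Write $n_q=n_q(f,I)$. Taking $q'$-th powers gives $n_{qq'}\le q'n_q$, so $n_q/q$ is non-increasing in $q$.

Suppose that $n_{qq'}$ is finite and put $g=c^{\lceil n_{qq'}/q'\rceil}f^q$. Then $g^{q'}\in(I^{[q]})^{[q']}$, hence $g\in(I^{[q]})^*$. By Lemma \ref{test} we have $cg\in I^{[q]}$. Thus $n_q\le n_{qq'}/q'+2$. Divide by $q$ and let $q'$ tend to infinity.

(ii). If $f\in I^*$, then $f^q\in(I^{[q]})^*$, and so $n_q\le1$ by Lemma \ref{test}. Conversely, if $\theta(f,I)=0$, then $c^2f^q\in I^{[q]}$ for all $q$ by (i).

(iii) and (iv). The corresponding inequalities for $n_q$ follow from $(rf+g)^q=r^qf^q+g^q$ and $J^{[q]}=(g_1^q,\ldots,g_m^q)$. Now pass to the limit.
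\qed

\section{A Hilbert-Kunz estimate in positive characteristic}

The translations of affine space do not lift to $R$. They do lift formally once they are scaled by $c$. We write $t=(t_1,\ldots,t_d)$.

\begin{lemma}\label{translation}
There is a $k$-algebra homomorphism $\Phi:R\to R[[t]]$ with $\Phi(r)\equiv r \bmod (t)$ for all $r$ and $\Phi(x_i)=x_i+ct_i$.
\end{lemma}
\proof
Put $C=S[w]\cong S[T]/(P)$. Regard $P$ as a polynomial $P(x,T)$, and write $\delta=P'(w)\eta$ with $\eta\in C$. For a new variable $u$, Taylor expansion gives
$$ P(x+\delta^3t,\,w+\delta^2u)=P'(w)\delta^2u+\delta^3G=P'(w)\delta^2\,(u+\eta G), $$
where $G$ lies in the ideal $(t_1,\ldots,t_d,u^2)$ of $C[t,u]$. Successive approximation solves $u=-\eta G(t,u)$ with $u\in(t)C[[t]]$. Hence
$$ x_i\longmapsto x_i+\delta^3t_i,\qquad w\longmapsto w+\delta^2u $$
defines a homomorphism $\Phi:C\to C[[t]]$ with $\Phi(g)-g\in\delta^2(t)C[[t]]$ for all $g\in C$.

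In particular $\Phi(\delta)=\delta\nu$ with $\nu\in1+(t)C[[t]]$. So $\Phi$ extends to a homomorphism $C_\delta\to C_\delta[[t]]$. For $r\in R$ we have $\delta r\in C$ and $\Phi(\delta r)=\delta r+\delta^2h$ with $h\in(t)C[[t]]$. Therefore $\Phi(r)=\nu^{-1}(r+\delta h)$. This series lies in $R[[t]]$ and has constant term $r$.
\qed

\begin{lemma}\label{differentiate}
Let $0\neq g\in S$ be a polynomial of degree less than $q$. If $gf^q\in I^{[q]}$, then $n_q(f,I)\le\deg g$.
\end{lemma}
\proof
Write $\Phi(r)=\sum_\alpha D_\alpha(r)t^\alpha$. For $a\in R$ we have
$$ \Phi(a^q)=\Phi(a)^q\equiv a^q \bmod (t_1^q,\ldots,t_d^q). $$
If all $\alpha_i<q$, it follows that $D_\alpha(a^qr)=a^qD_\alpha(r)$. Such an operator $D_\alpha$ preserves $I^{[q]}$ and commutes with multiplication by $f^q$. Hence $D_\alpha(g)f^q\in I^{[q]}$.

Choose a monomial $x^\alpha$ of degree $\deg g$ that occurs in $g$ with coefficient $\gamma\neq0$. Since $\Phi(g)=g(x+ct)$, we get $D_\alpha(g)=\gamma c^{\deg g}$. So $c^{\deg g}f^q\in I^{[q]}$.
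\qed

\medskip
The next lemma shows that $c$ can replace any other multiplier, even one from a finite extension.

\begin{lemma}\label{multiplier}
Let $R\subseteq R'$ be a finite extension of domains, and let $0\ne u\in R'$ and $0\neq b\in S$. Let $\tau\geq0$ be a real number with $\tau\deg b<1$. Suppose that
$$ u\,b^{\lceil\tau q\rceil}f^q\in I^{[q]}R' \quad\text{for all large } q. $$
Then $\theta(f,I)\le\tau\deg b$.
\end{lemma}
\proof
We may assume that $u\in R$. There is an $R$-linear map $\psi:R'\to R$ with $\psi(1)\ne0$. Applying it gives $\psi(1)u\,b^{\lceil\tau q\rceil}f^q\in I^{[q]}$. Let $v\in S$ be a non-zero multiple of $\psi(1)u$. For large $q$ the polynomial $vb^{\lceil\tau q\rceil}$ has degree less than $q$. By Lemma \ref{differentiate},
$$ n_q(f,I)\le\deg v+\lceil\tau q\rceil\deg b. $$
Divide by $q$ and pass to the limit.
\qed

\medskip
Now let $\fom$ be a maximal ideal of $R$, lying over $(x_1-a_1,\ldots,x_d-a_d)$. We use the convention $e_{HK}(R)=0$.

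\begin{theorem}\label{estimate}
Let $I$ be $\fom$-primary and let $f\in R$. Suppose that $(x_i-a_i)^N\in I$ for all $i$, and that $R$ is generated by $\mu$ elements as an $S$-module. Put $C=\mu N^{d-1}(1+\deg c)$. Then
$$ \frac{\min\{\theta(f,I),1\}^d}{d!}\ \le\ e_{HK}(I)-e_{HK}((I,f))\ \le\ C\,\theta(f,I). $$
\end{theorem}
\proof
Put $n_q=n_q(f,I)$ and $M_q=R/(I^{[q]}:f^q)$. Since $M_q\cong(I,f)^{[q]}/I^{[q]}$, the middle term is $\lim_q\dim_k(M_q)/q^d$.

Let $m=\min\{n_q,q\}$. By Lemma \ref{differentiate}, the polynomials of degree less than $m$ inject into $M_q$. Hence
$$ \dim_kM_q\geq\binom{m-1+d}{d}\geq\frac{m^d}{d!}, $$
which gives the left inequality.

For the right inequality we may assume that $\theta(f,I)$ is finite. After a translation we may also assume that all $a_i=0$. Then $M_q$ is generated by $\mu$ elements over
$$ \bar S=S/(c^{n_q},x_1^{Nq},\ldots,x_d^{Nq}). $$
Let $x^\beta$ be the leading monomial of $c^{n_q}$ for some monomial order. The ring $\bar S$ is spanned by the monomials that have all exponents less than $Nq$ and are not divisible by $x^\beta$. There are at most
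$$ \sum_i\beta_i(Nq)^{d-1}\le n_q\deg(c)(Nq)^{d-1} $$
of them. Divide by $q^d$ and pass to the limit.
\qed

\section{A Hilbert-Kunz criterion for almost tight closure}\label{seccriterion}

Let $K$ be an algebraically closed field of characteristic zero, and let $R$ be an affine $K$-domain of dimension $d\geq1$ with a fixed chart.

By a \emph{place} we mean a valuation ring $V$ of $K$ whose residue field $k_V$ is an algebraic closure of a finite field. Its characteristic is denoted by $p$. A statement holds for \emph{almost all} places if there is a finitely generated subring $A\subset K$ such that it holds whenever $A\subseteq V$.

Choose a model $R_A$ of $R$ over such a subring, and put $R_V=R_A\otimes_Ak_V$ for $A\subseteq V$. Ideals and elements are reduced in the same way. Any two choices of models give the same reductions for almost all $V$.

Every closed point of $\Spec A$ is the center of a place. Moreover, if $A\subseteq A'$ are finitely generated, the image of $\Spec A'$ contains a dense open subset of $\Spec A$. So ``almost all'' has its usual meaning, namely all closed fibers over a dense open subset of $\Spec A$.

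We write $\lim_Va_V=0$ if, for every $\epsilon>0$, we have $|a_V|<\epsilon$ for almost all $V$. For example $\lim_V1/p=0$. As in \cite{hhzero}, $f\in I^*$ means that $f_V\in(I_V)^*$ for almost all $V$.

By generic freeness and the spreading out of geometric integrality, the following hold for almost all $V$. The ring $R_V$ is a domain of dimension $d$, and the chart reduces to a chart of $R_V$ with the same $\deg c$. A given finite extension of domains reduces to a finite extension of domains. A given $\fom$-primary ideal reduces to an $\fom_V$-primary ideal of the same colength.

We abbreviate $\theta_V(f,I)=\theta(f_V,I_V)$.

\begin{proposition}\label{almost}
For an arbitrary ideal $I$ of $R$ and $f\in R$, the following are equivalent.
\begin{enumerate}
\item $f\in I^\diamond$.
\item $\lim_V\theta_V(f,I)=0$.
\item For every $\epsilon>0$ and almost all $V$ we have $c_V^{\lceil\epsilon p\rceil}f_V^p\in I_V^{[p]}$.
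\end{enumerate}
If these hold, one can take $b=c$ in Definition \ref{defalmost}.
\end{proposition}
\proof
The equivalence of (ii) and (iii) is Proposition \ref{gapproperties}(i) with $q=p$.

Assume (i), with the multiplier $b$, and let $b_0\in S$ be a non-zero multiple of $b$. Fix $n>\deg b_0$ and put $R'=R[b^{1/n}]$. For almost all $V$ there is $0\neq u\in R'_V$ such that $u\,(b^{1/n}f)_V^q\in I_V^{[q]}R_V'$ for all large $q$. Since $(b^{1/n})^q$ divides $b_0^{\lceil q/n\rceil}$ in $R'$, Lemma \ref{multiplier} gives $\theta_V(f,I)\le\deg(b_0)/n$. This proves (ii).

Assume (ii), fix $n$ and put $R'=R[c^{1/n}]$. For almost all $V$ we have $\theta_V(f,I)<1/n$, so that $n_q(f_V,I_V)\le q/n$ for all large $q$. Then $(c^{1/n}f)_V^q\in I_V^{[q]}R'_V$ for all large $q$. This proves (i) with $b=c$.
\qed

\medskip
We can now prove the criterion.

\begin{theorem}\label{criterion}
Let $I$ be primary to a maximal ideal $\fom$ of $R$, and let $f\in R$. Then $f\in I^\diamond$ if and only if
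$$ \lim_V\big(e_{HK}(I_V)-e_{HK}((I,f)_V)\big)=0. $$
\end{theorem}
\proof
Choose $N$ and $\mu$ for $R$ and $I$ as in Theorem \ref{estimate}. The same numbers work for $R_V$ and $I_V$ for almost all $V$, so the constant $C$ does not depend on $V$. By that theorem, the difference of the multiplicities tends to zero if and only if $\theta_V(f,I)$ does. Now apply Proposition \ref{almost}.
\qed

\begin{proposition}\label{closureproperties}
Let $I$ and $J$ be ideals of $R$.
\begin{enumerate}
\item $I^\diamond$ is an ideal containing $I^*$. We have $(I^\diamond)^\diamond=I^\diamond$, and $I\subseteq J$ implies $I^\diamond\subseteq J^\diamond$.
\item If $R\subseteq R'$ is a finite extension of domains, then $(IR')^\diamond\cap R=I^\diamond$.
\item If $R$ is regular, then $I^\diamond=I$.
\end{enumerate}
\end{proposition}
\proof
(i) follows from Propositions \ref{almost} and \ref{gapproperties}. For idempotence, apply Proposition \ref{gapproperties}(iv) to finitely many generators of $I^\diamond$.

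(ii). The inclusion $\supseteq$ is clear from the definition. Let $f\in(IR')^\diamond\cap R$. Choose a chart of $R'$, with element $c'$, and a non-zero multiple $b\in S$ of $c'$. Let $\tau>0$ with $\tau\deg b<1$. By Proposition \ref{almost} for $R'$, for almost all $V$ we have $b_V^{\lceil\tau q\rceil}f_V^q\in I_V^{[q]}R'_V$ for all large $q$. Lemma \ref{multiplier} gives $\theta_V(f,I)\le\tau\deg b$. Hence $f\in I^\diamond$.

(iii). Let $f\notin I$. By Krull's intersection theorem there are a maximal ideal $\fom\supseteq I$ and an exponent $N$ with $f\notin J=I+\fom^N$. For almost all $V$ the ring $R_V$ is regular and $f_V\notin J_V$. In a regular ring the Frobenius is flat, so the Hilbert-Kunz multiplicity equals the colength. Hence $e_{HK}(J_V)-e_{HK}((J,f)_V)\geq1$. By Theorem \ref{criterion} we get $f\notin J^\diamond$, and therefore $f\notin I^\diamond$.
\qed

\medskip
An algebra $B$ over a local ring is \emph{balanced big Cohen-Macaulay} if every system of parameters is a regular sequence on $B$; this includes the condition $\fom B\neq B$. Hochster and Huneke \cite{hh92} proved that the absolute integral closure $D^+$ of an excellent local domain $D$ of positive characteristic has this property.

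\begin{theorem}\label{bigcm}
For every maximal ideal $\fom$ of $R$ there is a balanced big Cohen-Macaulay $R_\fom$-algebra $B$ with the following property. If $I$ is $\fom$-primary and $f\in R$, then $f\in IB$ if and only if $f\in I^\diamond$.
\end{theorem}
\proof
Let $D_V$ be the local ring of $R_V$ at $\fom_V$. Let $B_0$ be the product of the rings $D_V^+$, where two families are identified if they agree for almost all $V$. Reduction of elements defines a homomorphism $R_\fom\to B_0$. For $n\geq1$ put
$$ \gamma_n=\big(c_V^{\lceil p/n\rceil/p}\big)_V\in B_0 .$$
Let $\gamma=(\gamma_n)_n$ and define
$$ B=\Big(\prod_{n\geq1}B_0\Big)[1/\gamma], $$
with $R_\fom$ acting diagonally.

Since $I$ is finitely generated, membership in its extension to a product can be checked on each factor. Hence $f\in IB$ if and only if there is an $m$ such that, for each $n$,
\begin{equation}\label{membership}
c_V^{m\lceil p/n\rceil/p}f_V\in I_VD_V^+\quad\text{for almost all }V.
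\end{equation}

If $f\in I^\diamond$, then taking $p$-th roots in Proposition \ref{almost}(iii) gives (\ref{membership}) with $m=1$.

Conversely, assume (\ref{membership}) and put $g=c_V^{m\lceil p/n\rceil}f_V^p$. Then $g\in I_V^{[p]}D'$ for some finite extension domain $D'$ of $D_V$. Choose a $D_V$-linear map $\psi:D'\to D_V$ with $0\neq\psi(1)\in R_V$. For all $q$ we get
$$ \psi(1)g^q\in I_V^{[pq]}D_V\cap R_V=I_V^{[pq]}, $$
where the equality holds because $I_V$ is $\fom_V$-primary. Thus $g\in(I_V^{[p]})^*$. Lemma \ref{test} gives $n_p(f_V,I_V)\le m\lceil p/n\rceil+1$, and so
$$ \theta_V(f,I)\le\frac mn+\frac{m+1}{p} $$
for almost all $V$. As $n$ is arbitrary, $f\in I^\diamond$.

It remains to show that $B$ is balanced big Cohen-Macaulay. A system of parameters $y_1,\ldots,y_d$ of $R_\fom$ reduces to a system of parameters of $D_V$ for almost all $V$. So $y_{i+1}$ is a non-zerodivisor modulo $(y_1,\ldots,y_i)$ in $D_V^+$. This property passes to $B_0$, to the product over $n$, and to the localization $B$.

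Finally, $e_{HK}(\fom_V)\geq1$, so $1\notin\fom^\diamond$ by Theorem \ref{criterion}. By what we have shown, $\fom B\neq B$.
\qed

\section{Comparison with solid closure and Koszul-Hironaka closure}\label{seccompare}

We keep the notation of the previous section. Suppose first that $R$ is normal and that $I=(f_1,\ldots,f_r)$ is $\fom$-primary. Let
$$ F=R[T_1,\ldots,T_r]/(f_1T_1+\ldots+f_rT_r-f) $$
be the forcing algebra. Then $f\in I^\sol$ if and only if $H^d_\fom(F)\neq0$; see \cite{hochster}.

\begin{corollary}\label{solid}
Let $R$ be normal and let $I$ be $\fom$-primary. Then $I^*\subseteq I^\diamond\subseteq I^\sol$.

Suppose moreover that $R$ is standard-graded of dimension two, that $I$ is homogeneous and $R_+$-primary, and that $f$ is homogeneous of positive degree. Then $f\in I^\diamond$ if and only if $f\in I^\sol$.
\end{corollary}
\proof
The first inclusion is Proposition \ref{closureproperties}(i). If $f\in I^\diamond$, then the algebra $B$ of Theorem \ref{bigcm} is an $F$-algebra. Top local cohomology is right exact, so $H^d_\fom(F)\otimes_FB=H^d_\fom(B)$, which is non-zero. Hence $f\in I^\sol$.

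In the graded two-dimensional case, $e_{HK}(I_V)$ converges by \cite{trivedi} to the multiplicity $e_{HK}(I)$ defined in \cite{brenner}. The same holds for $(I,f)$. By \cite[Theorem 3.3]{brenner} the two limits agree if and only if $f\in I^\sol$. Now apply Theorem \ref{criterion}.
\qed

\begin{remark}
Both inclusions in Corollary \ref{solid} can be strict.

In $K[x,y,z]/(x^7+y^7-z^7)$ let $I=(x^4,y^4,z^4)$ and $f=x^3y^3$. By \cite{bk}, $f$ lies in the tight closure of $I$ in infinitely many characteristics, and outside it in infinitely many others. So $f\notin I^*$. The difference of the Hilbert-Kunz multiplicities converges by \cite{trivedi} and vanishes for infinitely many primes. Hence $f\in I^\diamond$.

In $K[x,y,z]$ we have $x^2y^2z^2\in(x^3,y^3,z^3)^\sol$ by \cite{roberts}. On the other hand $(x^3,y^3,z^3)^\diamond=(x^3,y^3,z^3)$ by Proposition \ref{closureproperties}(iii).
\end{remark}

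For parameter ideals the criterion can be tested without reducing modulo $p$. Let $Z\to\Spec R$ be a resolution of singularities and let $K_\bullet(y)$ be the Koszul complex on $y=y_1,\ldots,y_d$. The Koszul-Hironaka closure \cite{emrs} of $I=(y_1,\ldots,y_d)$ is
$$ I^\KH=\ker\Big(R\longrightarrow H_0\big(K_\bullet(y)\otimes^{\mathbf L}\mathbf R\Gamma(Z,\O_Z)\big)\Big). $$
It does not depend on $Z$. We use two published results.

First, for a parameter ideal $I$ of an affine domain in characteristic zero, $(I^\KH)_V=(I_V)^*$ for almost all $V$ \cite[Theorem 7.12]{emrs}.

Second, let $\Delta\geq0$ be a $\mathbb Q$-divisor on a smooth variety $Z$, with simple normal crossings support and $\lfloor\Delta\rfloor=0$. Let $\pi:Y\to Z$ be an alteration with $Y$ normal. Then $\O_Z\to\mathbf R\pi_*\O_Y(\lfloor\pi^*\Delta\rfloor)$ splits in the derived category \cite[Lemma 3.1]{rs}.

\begin{corollary}\label{parameters}
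Let $I=(y_1,\ldots,y_d)$ be $\fom$-primary, where $d=\dim R$, and let $f\in R$. Then $I^\diamond=I^\KH$. More precisely, the following hold.
\begin{enumerate}
\item If $f\in I^\KH$, then $e_{HK}(I_V)=e_{HK}((I,f)_V)$ for almost all $V$.
\item Choose $Z$ so that the divisor of $c$ on $Z$ has simple normal crossings support, and let $n$ be a positive integer larger than all its multiplicities. If $f\notin I^\KH$, then for almost all $V$
$$ e_{HK}(I_V)-e_{HK}((I,f)_V)\geq\frac1{d!\,n^d}. $$
\end{enumerate}
\end{corollary}
\proof
(i). For almost all $V$ we have $f_V\in(I_V)^*$, hence $\theta_V(f,I)=0$. Apply Theorem \ref{estimate}.

(ii). Put $R'=R[c^{1/n}]$ and $\Delta=\frac1n\operatorname{div}_Z(c)$. Choose a resolution $Y$ of $\Spec R'$ with a morphism $\pi:Y\to Z$. Multiplication by $c^{1/n}$ identifies $\O_Y(\pi^*\Delta)$ with $\O_Y$. Hence the map $\O_Z\to\mathbf R\pi_*\O_Y$ sending $1$ to $c^{1/n}$ splits.

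Take derived global sections and tensor with $K_\bullet(y)$. Since $f\notin I^\KH$, we find that $c^{1/n}f\notin(IR')^\KH$. As $IR'$ is a parameter ideal, it follows that
$$ (c^{1/n}f)_V\notin(I_VR_V')^*\quad\text{for almost all }V. $$
By the last step in the proof of Proposition \ref{almost}, this forces $\theta_V(f,I)\geq1/n$. The inequality now follows from Theorem \ref{estimate}.

The equality $I^\diamond=I^\KH$ follows from (i), (ii) and Theorem \ref{criterion}.
\qed

\end{document}
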